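# A short proof of finiteness for isometric minimal immersions into $S^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vlachos proved that a compact oriented minimal surface in $S^4$ with nontrivial normal bundle admits only finitely many noncongruent isometric minimal immersions with the same normal curvature. We prove this by differentiating the structure equations at one point and counting the roots of a polynomial. The proof needs no hypothesis on the normal bundle. It also gives a sharp bound on the number of immersions.

## 1. The result

Let $M$ be a compact, connected, oriented Riemannian surface without boundary, with Gauss curvature $K$. Two maps $f,g:M\to S^4\subset\mathbb R^5$ are *congruent* if $g=R\circ f$ for some $R\in O(5)$. Put
$$V=\{u\in C^\infty(M,\mathbb C):\Delta u=-2u\},\qquad m=\dim_{\mathbb C}V .$$
Since $M$ is compact, $m$ is finite.

**Theorem.** *For any function $K_N$ on $M$, there are at most $\max\{1,m/4\}$ pairwise noncongruent isometric minimal immersions $M\to S^4$ with normal curvature $K_N$.*

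The sign of the normal curvature depends on an orientation of the normal bundle. Either orientation may be used for each immersion.

### Previous results

Ramanathan [9] proved finiteness for compact minimal surfaces in $S^3$. In $S^4$, Tribuzy–Guadalupe [10] and Eschenburg–Tribuzy [5] described the local isometric minimal deformations that preserve the normal curvature. These form a circle, the associated family, which is trivial for superminimal surfaces.

The main theorem of Vlachos [12, Theorem 2] is finiteness in $S^4$ when the normal bundle is nontrivial. His is the only proof of it that I know. In the arXiv version, he first studies the monodromy of the associated family to show that the moduli space is finite or a circle. He then excludes the circle by showing that the coordinate functions of its members would be linearly independent in $V$. This second step uses:

- frames adapted to the curvature ellipse;
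- an auxiliary holomorphic function on $M$;
- an analysis of the zeros of the second fundamental form;
- a formula for the Euler number of the normal bundle;
- a theorem of Sakaki on the Ricci condition.

The superminimal case is quoted from earlier work. Dajczer and Vlachos [4] later used the same two-step plan for substantial isotropic surfaces in odd-dimensional spheres.

### What is new

The proof below uses neither the finite-or-circle theorem nor linear independence, and it needs none of the listed tools. It does not construct the associated family, and it treats the superminimal case directly. Beyond the basic equations of surface theory, its only inputs are that $m<\infty$ and the classical unique continuation property [2]:

> An element of $V$ that vanishes on a nonempty open set is zero.

The conclusion is also stronger than that of [12]. The hypothesis on the normal bundle is removed, and the bound is explicit. Section 3 shows that the bound is attained for every positive multiple $m$ of $4$. The case $K_N=0$ contains Ramanathan's theorem.

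### Sources of the ideas

The use of $\dim V<\infty$ is taken from [12]. Finite-dimensionality plays a similar role in the theory of unitons [11, 8]. Step 2 below reproves the local uniqueness result of [5]. The substitution $t=\zeta^4$ in Step 3 is standard in the integrable-systems approach to minimal surfaces [6, 3]. Aleman, Pacheco and Wood [1] used the growth of the degree in the spectral parameter under repeated differentiation to show that superconformal harmonic maps do not have finite uniton number. Step 4 uses the same growth, applied at a single point to elements of $V$. No result from these papers is assumed.

## 2. Proof of the theorem

Let $\mathcal F$ be the set of isometric minimal immersions $M\to S^4$ with normal curvature $K_N$. We may assume that it is nonempty. Minimality is the equation $\Delta f=-2f$, so the five coordinates of every $f\in\mathcal F$ lie in $V$.

### Step 1. The structure equations

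Let $z=x+iy$ be a complex coordinate on a disc $U\subset M$, in which the metric is $2h\,|dz|^2$. Given $f\in\mathcal F$, choose a positive orthonormal normal frame $e_3,e_4$ on $U$ and put $\nu=(e_3-ie_4)/\sqrt2$. Then $f,f_z,\nu,\bar\nu,f_{\bar z}$ is a basis of $\mathbb C^5$ at each point. For the complex bilinear inner product, the only nonzero products among these vectors are
$$\langle f,f\rangle=\langle\nu,\bar\nu\rangle=1,\qquad \langle f_z,f_{\bar z}\rangle=h .$$
Put $a=\langle f_{zz},\bar\nu\rangle$, $b=\langle f_{zz},\nu\rangle$ and $\sigma=\langle\partial_z\nu,\bar\nu\rangle$. Differentiating the products and using $\Delta f=-2f$ gives
$$
\begin{aligned}
\partial_z f_z&=\frac{h_z}{h}f_z+a\nu+b\bar\nu, &\qquad \partial_z f_{\bar z}&=-hf,\\
\partial_z\nu&=\sigma\nu-\frac bh f_{\bar z}, & \partial_z\bar\nu&=-\sigma\bar\nu-\frac ah f_{\bar z}.
\end{aligned}\tag{1}
$$
The $\bar z$-derivatives follow by conjugation. Since $f_{zz\bar z}=-(hf)_z$ has no component along $\nu$ or $\bar\nu$, we obtain the Codazzi equations
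$$a_{\bar z}=\bar\sigma a,\qquad b_{\bar z}=-\bar\sigma b.\tag{2}$$

Let $B_{ij}$ be the second fundamental form in the orthonormal frame $\partial_x/\sqrt{2h},\ \partial_y/\sqrt{2h}$. Then $a\nu+b\bar\nu=h(B_{11}-iB_{12})$. The Gauss and Ricci equations are $1-K=|B_{11}|^2+|B_{12}|^2$ and $K_N=2\det(B_{11},B_{12})$, with the determinant taken in the frame $e_3,e_4$. They give
$$2|a|^2=h^2(1-K+K_N),\qquad 2|b|^2=h^2(1-K-K_N).\tag{3}$$
Thus $|a|$ and $|b|$ are the same for all $f\in\mathcal F$.

We also have the usual uniqueness statement:

> $(*)$ If $f,g\in\mathcal F$ have the same coefficients $a,b,\sigma$ on $U$, they are congruent.

Indeed, choose $R\in O(5)$ carrying the frame $(f,f_x,f_y,e_3,e_4)$ to the corresponding frame of $g$ at one point of $U$. By (1) and its conjugate, the frames of $Rf$ and $g$ solve the same linear ODE along every path in $U$. So $g-Rf$ vanishes on $U$. Its coordinates lie in $V$, so it vanishes on $M$.

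### Step 2. One number determines the immersion

Fix $f_0\in\mathcal F$, with coefficients $a_0,b_0,\sigma_0$. Replace $U$ by a smaller disc on which each of $a_0,b_0$ is either nowhere zero or identically zero.

Let $f\in\mathcal F$. Rotating its normal frame replaces $\nu$ by $w\nu$ and $(a,b)$ by $(w^{-1}a,wb)$, where $w$ is any smooth function of modulus one.

- If $a_0$ is nowhere zero, (3) allows us to arrange $a=a_0$. Then (2) gives $\sigma=\sigma_0$.
- If $a_0\equiv0$ and $b_0$ is nowhere zero, we arrange $b=b_0$ instead. Again (2) gives $\sigma=\sigma_0$.
- If $a_0\equiv b_0\equiv0$, then by (3) and (1) the normal planes of $f$ and $f_0$ are constant on $U$. We choose constant normal frames, so that $\sigma=\sigma_0=0$.

If $a_0b_0\equiv0$, it now follows from (3) that $(a,b,\sigma)=(a_0,b_0,\sigma_0)$. By $(*)$ there is a single congruence class, and we are done.

Assume from now on that $a_0b_0$ is nowhere zero. Since $\sigma=\sigma_0$, the quotient $b/b_0$ is holomorphic by (2). It has modulus one by (3), so it is a constant $t$. Hence
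$$(a,b,\sigma)=(a_0,\;t\,b_0,\;\sigma_0),\qquad |t|=1.\tag{4}$$
By $(*)$, noncongruent immersions have different values of $t$. It remains to show that at most $m/4$ values occur.

### Step 3. The $k$-th derivative has degree $k$

Let $f\in\mathcal F$ satisfy (4), and let $\zeta$ be any of the four roots of $\zeta^4=t$. Let $F$ be the invertible $5\times5$ matrix with rows
$$f,\qquad \zeta^{-1}f_z,\qquad \zeta^{-2}\nu,\qquad \zeta^{2}\bar\nu,\qquad \zeta f_{\bar z}.$$
By (1) and (4), we have $\partial_zF=(D+\zeta C)F$, where
$$
D=\operatorname{diag}\Big(0,\frac{h_z}h,\sigma_0,-\sigma_0,0\Big),\qquad
C=\begin{pmatrix}
0&1&0&0&0\\
0&0&a_0&b_0&0\\
0&0&0&0&-b_0/h\\
0&0&0&0&-a_0/h\\
-h&0&0&0&0
\end{pmatrix}.
$$
Neither $D$ nor $C$ depends on $f$ or $\zeta$.

Put $\varepsilon=(1,0,0,0,0)$. Define polynomials $P_k(X)$, whose coefficients are row vectors of smooth functions on $U$, by
$$P_0=\varepsilon,\qquad P_{k+1}=\partial_zP_k+P_k\,(D+XC).$$
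They too are independent of $f$ and $\zeta$. Since $f=\varepsilon F$, induction on $k$ gives
$$\partial_z^kf=P_k(\zeta)\,F,\qquad P_k(X)=X^k\,\varepsilon C^k+\text{terms of lower degree}.\tag{5}$$
Now
$$\varepsilon C^2=(0,0,a_0,b_0,0),\qquad \varepsilon C^3=(0,0,0,0,-2a_0b_0/h),\qquad \varepsilon C^4=2a_0b_0\,\varepsilon .$$
As $a_0b_0$ is nowhere zero, the last identity shows that no $\varepsilon C^k$ vanishes anywhere. So $P_k$ has degree exactly $k$ at every point of $U$.

### Step 4. Counting roots

Fix $p\in U$. The $m+1$ linear functionals $u\mapsto\partial_z^ku(p)$, for $0\le k\le m$, are linearly dependent on the $m$-dimensional space $V$. So there are constants $c_0,\dots,c_m$, not all zero, such that
$$\sum_{k=0}^m c_k\,\partial_z^ku(p)=0\qquad\text{for all }u\in V.\tag{6}$$
Put
$$Q(X)=\sum_{k=0}^m c_k\,P_k(X)\big|_p .$$
This $\mathbb C^5$-valued polynomial is independent of $f$ and has degree at most $m$. It is nonzero, because the $P_k|_p$ have distinct degrees. It therefore has at most $m$ roots.

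Apply (6) to the five coordinates of $f$. By (5) we get $Q(\zeta)F(p)=0$, and hence $Q(\zeta)=0$. So every value of $t$ that occurs contributes its four fourth roots to the roots of $Q$. Different values of $t$ contribute different roots, so at most $m/4$ values occur. $\qquad\blacksquare$

## 3. The bound is sharp

The examples are coverings of the Clifford torus. Given $n\ge1$, put $N=5^{\,n-1}$ and give $M=\mathbb R^2/2\pi\mathbb Z^2$ the metric $\frac N2(dx^2+dy^2)$. A basis of $V$ consists of the functions $e^{i(rx+sy)}$ with $(r,s)\in\mathbb Z^2$ and $r^2+s^2=N$.

By Jacobi's two-square formula [7, Theorem 278], the number of such pairs is $4(d_1-d_3)$, where $d_j$ counts the positive divisors of $N$ congruent to $j$ modulo $4$. Hence $m=4n$.

For each such pair, the map
$$f_{r,s}=\frac1{\sqrt2}\big(e^{i(rx+sy)},\,e^{i(-sx+ry)},\,0\big)\in\mathbb C^2\times\mathbb R$$
is an isometric immersion into $S^4$. It is minimal because $\Delta f_{r,s}=-2f_{r,s}$. Its normal curvature is zero because it lies in a great $3$-sphere.

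Congruent maps have the same span of coordinate functions. For $f_{r,s}$, this span determines the four-element set $\{\pm(r,s),\pm(-s,r)\}$. The $4n$ pairs split into $n$ such sets, so we obtain $n=m/4$ pairwise noncongruent immersions.
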